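# The differential instrument: Sparse causation under unknown nonlinear confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

When several exposures share an unmeasured confounder and only some of them affect the outcome, Tang, Kong and Wang showed that instruments can be built from the exposures alone. Their construction needs a linear factor model, and they left the nonlinear case open. We treat factor models in which each exposure is an unknown semialgebraic function of the confounder and its own noise, such as a ReLU network, plus a Gaussian error. We show that the confounding bias solves linear differential equations that can be learned from the distribution of the exposures. Under invertibility, completeness, and a majority or plurality rule, these equations identify a sparse nonparametric causal function. Our main result is that, with a fixed number of exposures, the bias function can be estimated uniformly on compact sets at the parametric rate, up to a logarithmic factor. Causal contrasts can therefore be estimated at the optimal rate for unconfounded nonparametric regression. Linear effects admit root-$n$, asymptotically normal estimators. Neither the confounder nor the factor model is ever estimated.

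## 1 Introduction

A sparse causal relation need not produce a sparse regression, because one unmeasured confounder can associate every exposure with the outcome. Tang, Kong and Wang (2023) showed that sparse effects can nevertheless be recovered when the $p$ exposures follow a linear factor model $X=\Lambda U+\epsilon_x$ with a $q$-dimensional confounder $U$. Their synthetic instruments are the linear combinations of $X$ that cancel $U$. Under a plurality rule, these identify the effects exactly when fewer than $p-q$ exposures are causes.

Their construction depends on linearity. If $U$ acts through a threshold, an interaction, or a variance, then in general no linear combination of the exposures is independent of it. Their paper closes by asking how to build an instrument when $X=m(U)+\epsilon_x$ with $m$ nonlinear. We study the model

$$X_j=G_j(U,\epsilon_j)+\sigma_j\xi_j,\qquad j=1,\dots,p, \tag{1}$$

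$$Y=f(X)+g(U)+\epsilon_y. \tag{2}$$

The maps $G_j$ are semialgebraic and otherwise unknown, and the $\xi_j$ are Gaussian errors. The causal function $f$, the function $g$, and the law of $U$ are nonparametric. The regression function is $f+b$, where

$$b(x)=\mathbb E\{g(U)\mid X=x\}$$

is the confounding bias. Since $U$ is seen only through Gaussian noise, one might expect that removing $b$ requires deconvolution, with its logarithmic rates. We show that it does not.

We make two contributions. The first concerns identification. Every set of $q+1$ exposures carries a differential operator that removes the confounder, and this operator is an explicit function of the density of $X$. It generates what we call *differential instruments*. If $f$ depends on $s$ exposures, they identify $f$ at the threshold $s<p-q$ of the linear theory in two cases: when $f$ is additive, and when $X=m(U)+\epsilon_x$ with Gaussian errors. For general $f$ and $G_j$ we require a few more null exposures.

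The second, and main, contribution is that $b$ can be estimated up to an additive constant with uniform error $n^{-1/2}(\log n)^{O(1)}$. No smoothness of $f$ or $g$ is needed, and the set of causes is selected consistently. After the estimated bias is subtracted, ordinary nonparametric regression recovers $f$ at the rate it would attain without confounding.

### 1.1 Related works

Wang and Blei (2019) proposed using a factor model for multiple exposures to remove confounding, and D'Amour (2019) showed that this alone does not identify the effects. Apart from Tang et al. (2023), the closest work is the null treatments approach of Miao et al. (2023). It allows an unrestricted outcome model, which we do not. It assumes that the law of $(X,U)$ is identified up to relabelling of $U$ and that $s\le(p-q)/2$, and its general solution passes through an integral equation. Saha, Bates and Shah (2026) give estimation guarantees for a categorical confounder.

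Other methods let $p$ tend to infinity. Under a linear factor model, they cover linear effects (Ćevid et al., 2020; Guo et al., 2022), additive effects (Scheidegger et al., 2023), and known link functions (Wang and Shah, 2025). Feng (2020) allows a nonlinear factor model for a growing number of proxies. In our setting $p$ is fixed, so $U$ cannot be recovered from $X$.

Our completeness condition is of the kind used by Hu and Schennach (2008) and Miao et al. (2018). Estimation in those frameworks is an inverse problem, and severely ill-posed problems have logarithmic rates over ordinary smoothness classes (Chen and Reiss, 2011). Recent inference for proximal dose-response curves assumes designated proxies and rate conditions on estimated bridge functions (Ham, Wu and Cui, 2026). We assume neither. Li et al. (2026) use rank constraints on the cross-Hessian of the log-density to learn latent structure, under an affine-derivative condition.

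Several of our tools are classical. Differential operators were used to eliminate nuisance parameters in exponential families by Wijsman (1958), and their adjoints are Stein operators. Bonhomme (2012) developed moment conditions free of a latent variable when its conditional model is parametrically specified. Lemma S.1 is an instance of elimination for holonomic functions (Bernstein, 1972; Zeilberger, 1990; Oaku, 2013), and we prove it only for completeness. The new steps are learning the operator without a model, showing that the minimal operator isolates the causal gradient, and showing that this inversion is stable.

### 1.2 Outline of this paper

Section 2 states the model and conditions. Section 3 constructs the instruments and gives the identification result. Section 4 presents the estimator and its rates, and Section 5 discusses limitations. All proofs are in the supplementary material that follows.

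## 2 Framework, notation, and identifiability

### 2.1 The model

We observe $n$ independent copies of $(X,Y)$ from (1) and (2), with $p$ fixed and $q\ge1$ known. The confounder $U$ has a Lebesgue density on $\mathbb R^q$. Each $\epsilon_j$ is a standard normal vector of unknown finite dimension, each $\xi_j$ is standard normal, and each $\sigma_j>0$ is unknown. These noise terms and $U$ are mutually independent. We assume that $\mathbb E(\epsilon_y\mid X,U)=0$ and that the three terms on the right of (2) are square integrable.

A map is *semialgebraic* if its graph is described by finitely many polynomial equations and inequalities. Polynomials, splines, regression trees and ReLU networks are examples. No bound on the complexity of $G_j$ is assumed. The noise $\epsilon_j$ need not enter additively, and $G_j$ may transform it into, for example, a uniform, chi-squared or Student variable.

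Let $\pi$ be the density of $X$. For $A\subset\{1,\dots,p\}$, let $\pi_A(x_A\mid u)$ be the conditional density of $X_A$ given $U=u$. These densities are positive and analytic in $x$. We impose two conditions.

**A1** (Invertibility). For each set $C$ of $q$ exposures, there is a point $x_C$ at which the random variables $\partial^\alpha\pi_C(x_C\mid U)$, $\alpha\in\mathbb N^C$, are linearly independent.

**A2** (Completeness). For some $r$ with $1\le r\le p-q-1$, every set $B$ of $r$ exposures has the following property: if $h$ is bounded and $\mathbb E\{h(U)\mid X_B\}=0$, then $h(U)=0$ almost surely.

**Proposition 1.** *Suppose that $X_j\mid U\sim N(m_j(U),\sigma_j^2)$ for all $j$, or that $X_j\mid U\sim N(0,\sigma_j^2+m_j(U))$ with $m_j\ge0$ for all $j$.*

1. *A1 holds if $m_C(U)$ has a density whenever $|C|=q$.*
2. *A2 holds for a given $r\le p-q-1$ if $m_B$ is one-to-one off a null set whenever $|B|=r$.*
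3. *In the first model, if $p\ge2q+2$, both hold with $r=q+1$ for almost every polynomial map $m$ of any given positive degree.*

For the linear model with Gaussian errors, it suffices that $p\ge2q+1$ and that any $q$ rows of $\Lambda$ are independent. In the second model of Proposition 1 the exposures are uncorrelated, so linear factor analysis sees no confounder at all.

### 2.2 Identifiability of the causal function

The target is $f$, up to an additive constant, on an arbitrary compact box. After rescaling, we take this box to be $\mathcal X=[-1,1]^p$. Let $S$ be the set of coordinates on which $f$ depends there, ignoring null sets, and let $s=|S|$. The data determine

$$R(x)=\mathbb E(Y\mid X=x)=f(x)+b(x),$$

and we use sparsity to separate the two terms.

**A3** (Sparsity). We have $s\le\bar s$ in one of the following cases.

- (a) The function $f$ is arbitrary, and $\bar s=p-q-r$.
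- (b) The function $f$ is additive, $f(x)=\sum_jf_j(x_j)$, and $\bar s=p-q-1$.
- (c) The function $f$ is arbitrary, $X_j=m_j(U)+\sigma_j\xi_j$ for all $j$, $r\le q+1$, and $\bar s=p-q-1$.

Write $\mathcal F_T$ for the functions on $\mathcal X$ that depend only on $x_T$ and, in case (b), are also additive.

**Remark 1.** The bound in (b) and (c) cannot be raised. Both cases contain the linear Gaussian model, in which the effects are not identifiable once $s\ge p-q$ (Tang et al., 2023, Theorem 1).

## 3 Identifying causal effects via the differential instrument

### 3.1 An example

Let $X_1=U+\xi_1$ and $X_2=U^2+\xi_2$. Applied to the conditional density of $X$ given $U=u$, the operator $\partial_1+x_1$ multiplies by $u$, and $\partial_2+x_2$ multiplies by $u^2$. Hence

$$L=(\partial_2+x_2)-(\partial_1+x_1)^2$$

annihilates every conditional density. It therefore annihilates their mixtures $\pi$ and $b\pi$. If $X_1$ has no effect on $Y$, then

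$$L(R\pi)=L(f\pi)=\pi\,\partial_2f .$$

The causal derivative is thus a local expression in observable functions, and no integral equation has to be solved. In general, we know neither $L$ nor the null exposures.

### 3.2 The differential instrument

From now on, $A$ denotes a set of $q+1$ exposures. List the multi-indices in $\mathbb N^A$ as $\alpha_1,\alpha_2,\dots$, in a fixed order of nondecreasing total degree. Define the Gram matrices

$$\Gamma_k(x_A)=\left(\int_{[-1,1]^{A^c}}\partial^{\alpha_i}\pi(x)\,\partial^{\alpha_l}\pi(x)\,dx_{A^c}\right)_{i,l\le k}. \tag{3}$$

**Definition 1** (Differential instrument). Let $k_A$ be the smallest $k$ for which $\det\Gamma_k$ vanishes identically. Let $a_1(x_A),\dots,a_{k_A}(x_A)$ be the cofactors of the last row of $\Gamma_{k_A}$, and set

$$L_A=\sum_{i=1}^{k_A}a_i(x_A)\,\partial^{\alpha_i}.$$

The differential instruments are the variables $(L_A^*\psi)(X)$, where $L_A^*$ is the formal adjoint and $\psi\in C_c^\infty(\mathbb R^p)$.

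This definition uses only the law of $X$.

**Theorem 1** (Validity). *Under (1) and A2, $k_A$ is finite, $L_A\ne0$, and $L_A\pi_A(\cdot\mid U)=0$ almost surely. Consequently $\mathbb E\{(L_A^*\psi)(X)\mid U\}=0$ for all $\psi$. Under (2), in the sense of distributions,*

$$L_A\{(R-f)\pi\}=0. \tag{4}$$

In the example, $L^*1=X_2-X_1^2+1$. In the linear Gaussian model, the same calculation gives the linear synthetic instruments. Conditional mean zero is all that (2) requires. If an exactly independent instrument is wanted, scale $\psi$ so that $|L_A^*\psi|\le1$ and toss a coin with success probability $\{1+(L_A^*\psi)(X)\}/2$. The result is independent of $U$.

### 3.3 Identification under sparsity

**A4** (Majority or plurality rule). Either $2s\le\bar s$, or $L_A(f\pi)\ne0$ in the interior of $\mathcal X$ for every $A$ that meets $S$.

The second alternative is the counterpart of the plurality rule of Tang et al. (2023). It fails only through exact cancellation.

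**Proposition 2.** *Assume (1), A1 and A2. For any square-integrable $f_0\in\mathcal F_S$, the function $f_0(x)+\sum_{j\in S}\beta_jx_j$ satisfies the plurality rule for all $\beta\in\mathbb R^S$ outside finitely many hyperplanes.*

**Theorem 2** (Identification). *Consider two models of the form (1)–(2) that satisfy A1–A4 with the same $q$, the same $r$, and the same case of A3. If they give the same law of $(X,Y)$, then their causal functions differ by a constant almost everywhere on $\mathcal X$. If one model satisfies the plurality rule, the other need not satisfy A4.*

## 4 Estimation via two-stage regularized regression

### 4.1 Estimation

Let $K=\lceil\log^2n\rceil$, and let $\mathcal P_K$ be the space of polynomials of degree at most $K$ in each variable. Let $\{\varphi_\nu\}$ be its orthonormal Legendre basis on $\mathcal X$, extended by zero outside $\mathcal X$. Norms of functions are taken over $\mathcal X$ with Lebesgue measure. We write the observations as $(X^{(i)},Y^{(i)})$.

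**Algorithm 1.**

1. Compute
$$\hat\pi=\sum_\nu\varphi_\nu\,\frac1n\sum_i\varphi_\nu(X^{(i)}),\qquad \hat R=\sum_\nu\varphi_\nu\,\frac1n\sum_{i:X^{(i)}\in\mathcal X}\frac{\varphi_\nu(X^{(i)})\,Y^{(i)}}{\hat\pi(X^{(i)})}.$$
2. *First stage.* For each $A$, form $\hat\Gamma_k$ by substituting $\hat\pi$ in (3). Let $\hat k_A$ be the smallest $k$ with $\|\det\hat\Gamma_k\|_\infty\le n^{-1/4}$. Form $\hat L_A$ from the cofactors as in Definition 1.
3. *Second stage.* Let $(\hat S,\hat P)$ minimize
$$\hat Q(P)+n^{-1/2}|T|,\qquad \hat Q(P)=\sum_A\big\|\hat L_A\{(\hat R-P)\hat\pi\}\big\|_2^2,$$
over all sets $T$ and all $P\in\mathcal P_K\cap\mathcal F_T$ with $\|P\|_2\le K$.
4. Output $\hat S$ and $\hat b=\hat R-\hat P$.

The algorithm needs to know only $q$ and whether $f$ is to be treated as additive. When $f$ is rough, $\hat R$ and $\hat P$ are poor estimates of $R$ and $f$. They miss the same high-frequency part of $f$, which cancels in $\hat b$.

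### 4.2 Theoretical properties

**Theorem 3** (Estimation of the confounding bias). *Under (1), (2) and A1–A4, the following hold.*

1. *(Variable selection consistency) $\mathbb P(\hat S=S)\to1$.*
2. *(Uniform error rate) For a finite $c$ depending only on the exposure model,*
$$\inf_{t\in\mathbb R}\|\hat b-b-t\|_\infty=O_p\{n^{-1/2}(\log n)^c\}.$$

The variable $Y-b(X)$ has conditional mean $f(X)$, so it is an unconfounded outcome. Theorem 3 reconstructs it at every observation in $\mathcal X$, up to a common constant and a nearly parametric error.

**Corollary 1** (The unconfounded rate). *Suppose in addition that $s\ge1$, that $f$ is Hölder of order $\kappa>0$, and that $\operatorname{Var}(Y\mid X)$ is bounded on $\mathcal X$. Let $\hat f$ be the local polynomial regression of $Y-\hat b(X)$ on $X_{\hat S}$ over the observations in $\mathcal X$, with degree $\lceil\kappa\rceil-1$ and bandwidth $n^{-1/(2\kappa+|\hat S|)}$. Then, for interior points $x$ and $x'$,*

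$$\hat f(x)-\hat f(x')=f(x)-f(x')+O_p\big(n^{-\kappa/(2\kappa+s)}\big).$$

This is the minimax rate even when $g=0$ and $S$ is known (Stone, 1980).

### 4.3 Inference for linear effects

For linear $f$, a weighted refit removes the logarithm. Let $\omega(x)=\prod_j\omega_0(x_j)$, where $\omega_0\in C^\infty(\mathbb R)$ is positive on $(-1,1)$ and zero elsewhere. Keeping $\hat k_A$, repeat the first stage with the weight $\prod_{l\notin A}\omega_0(x_l)$ inside (3), and call the resulting operator $\tilde L_A$. Put $\hat V=\sum_\nu\varphi_\nu\,n^{-1}\sum_i\varphi_\nu(X^{(i)})Y^{(i)}$ and

$$\hat\beta=\mathop{\rm arg\,min}_{\theta:\ \operatorname{supp}\theta\subset\hat S}\ \sum_A\int\omega\,\big[\tilde L_A\{\hat V-(x^\top\theta)\hat\pi\}\big]^2dx. \tag{5}$$

**Theorem 4.** *Suppose that $f(x)=x^\top\beta$ and that the conditions of Theorem 3 hold in case (b). Then $\sqrt n(\hat\beta-\beta)$ converges in distribution to a centered normal vector whose covariance can be estimated consistently.*

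## 5 Discussion

Within the class (1), unknown nonlinear confounding does not slow the estimation of a sparse causal function. Some restriction on the exposure model beyond smoothness is needed for instruments to exist.

**Proposition 3.** *Let $U$ be uniform on $(0,1)$ and $X_j=U^{\theta_j}+\xi_j$, where $\theta_1,\dots,\theta_p>0$ are linearly independent over $\mathbb Q$. If $h(X)$ is square integrable and $\mathbb E\{h(X)\mid U\}=0$, then $h(X)=0$. In particular, no nonconstant function of $X$ is independent of $U$.*

So the question of Tang et al. (2023) has a negative answer for general analytic $m$, however large $p$ is. Complete curved exponential families were exhibited earlier by Messig and Strawderman (1993). With rational exponents the same model is semialgebraic, and Theorem 1 applies when $p\ge3$.

Our rates hold for each fixed model and are not uniform over (1). The order of $L_A$ and the constants may be very large when the $G_j$ are complex. The thresholds in Algorithm 1 are chosen for the asymptotic analysis, and we have not studied its finite-sample performance.

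We do not know whether the bound $p-q-r$ in case (a) can be raised to $p-q-1$. We have also not treated growing $p$, unknown $q$, discrete exposures, or interactions between $X$ and $U$ in the outcome.

---

# Supplementary material

## Notation

We write $Z_n=\tilde O_p(t_n)$ if $Z_n=O_p\{t_n(\log n)^c\}$ for some finite $c$. The positive constant $c$ may change from line to line. Let $\Pi$ be the orthogonal projection onto $\mathcal P_K$. It is a tensor product of projections that preserve constants, so it maps $\mathcal F_T$ into itself. Put

$$Q(\delta)=\sum_A\|L_A(\delta\pi)\|_2^2 .$$

Each $\pi_j(\cdot\mid u)$ is a mixture of normal densities with variance $\sigma_j^2$. It is therefore entire, and it is bounded on horizontal complex strips uniformly in $u$. In particular, each derivative is bounded in $(x_j,u)$. For integrable $h$, the function $\mathbb E\{h(U)\pi_B(x_B\mid U)\}$ is entire and may be differentiated under the expectation. It follows that $\pi$, $b$ and $\Gamma_k$ are real analytic.

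## S.1 Discussion on assumptions

**Proof of Proposition 1.** In the first model, $\partial^k\pi_j/\pi_j$ is a polynomial of exact degree $k$ in $m_j(U)$. In the second, at $x_j\ne0$, it is a polynomial of exact degree $k$ in $1/\{\sigma_j^2+m_j(U)\}$. The products of these over $j\in C$ are linearly independent polynomials. They are evaluated at a vector with a density, so A1 holds.

If $\mathbb E\{h(U)\mid X_B\}=0$, then $\mathbb E\{h(U)\exp(\mathrm it^\top X_B)\}=0$ for all $t$. Uniqueness of the Fourier transform in the first model, and of the Laplace transform in the second, gives $\mathbb E\{h(U)\mid m_B(U)\}=0$. Injectivity of $m_B$ then gives A2.

For almost every polynomial map, the Jacobian determinant of $m_C$ is a nonzero polynomial, so $m_C(U)$ has a density. Now let $|B|=q+1$. For $u\ne u'$, the equation $m_B(u)=m_B(u')$ imposes $q+1$ independent linear conditions on the coefficients. Hence, for almost all coefficients, the pairs $(u,u')$ that solve it form a semialgebraic set of dimension at most $2q-(q+1)=q-1$. Its projection to $u$ is null. ∎

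**Proof of Proposition 3.** Let $\phi$ be the standard normal density on $\mathbb R^p$. The function $h$ is square integrable under some translate of $\phi$. By the Cauchy–Schwarz inequality,

$$H(z)=\int h(x)e^{x^\top z}\phi(x)\,dx=\sum_\alpha h_\alpha z^\alpha$$

is entire. The hypothesis gives $\sum_\alpha h_\alpha u^{\alpha^\top\theta}=0$ on $(0,1)$, and $\sum_\alpha|h_\alpha|<\infty$.

The exponents $\alpha^\top\theta$ are distinct, and only finitely many lie below any bound. If some $h_\alpha$ were nonzero, dividing by the smallest power present and letting $u\downarrow0$ would give a contradiction. Thus $H=0$, and so $h=0$. The last assertion follows by applying this to centered indicators. ∎

## S.2 Lemmas

**Lemma S.1** (Elimination). *Under (1), for each $A$ there is a nonzero linear differential operator $L$ in $x_A$, with coefficients polynomial in $x_A$, such that $L\pi_A(\cdot\mid u)=0$ for almost every $u$.*

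**Lemma S.2** (Transfer). *Assume A2. Let $B\subset A^c$ with $|B|\ge r$, fix $x_{B^c}$, and let $M$ be a constant-coefficient differential operator in $x_A$. Then $M\pi(x)=0$ for all $x_B\in[-1,1]^B$ if and only if $M\pi_A(x_A\mid U)=0$ almost surely.*

For $j\in A$, write $L_A=\sum_{l=0}^dM_l\,\partial_j^l$, where $M_d\ne0$ and the operators $M_l$ contain no derivative in $x_j$. Set

$$L^{(i)}=\sum_{l=i}^d\binom li M_l\,\partial_j^{\,l-i}.$$

**Lemma S.3** (Relevance). *Assume A1 and A2, and let $j\in A$. Then $d\ge1$. Let $|B|\ge r$, and suppose either that $B\subset A^c$, or that $j\notin B$ and $X_l=m_l(U)+\sigma_l\xi_l$ for all $l$. Then, for some $x_{B^c}$, the functions $L^{(1)}\pi,\dots,L^{(d)}\pi$ of $x_B\in[-1,1]^B$ are linearly independent.*

**Lemma S.4** (Local inversion). *Assume A1, A2 and one of the cases of A3. Let $|T|\le\bar s$ and $j\in T$. There is a real analytic $D\not\equiv0$ on $\mathbb R^p$ such that $\|D\,\partial_j\delta\|_2\le Q(\delta)^{1/2}$ for all smooth $\delta\in\mathcal F_T$.*

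**Lemma S.5** (Stability). *In the setting of Lemma S.4, there is $c<\infty$ such that, for all large $K$,*

$$\|\nabla P\|_\infty\le K^c\,Q(P)^{1/2}\qquad\text{for all }P\in\mathcal P_K\cap\mathcal F_T .$$

**Lemma S.6** (First stage). *Assume (1), (2) and A2. For each fixed $N$,*

$$\|\hat\pi-\pi\|_{C^N}+\|\hat R-\Pi f-b\|_{C^N}+\|\hat V-\Pi(R\pi)\|_{C^N}=\tilde O_p(n^{-1/2}).$$

*Moreover, $\mathbb P(\hat k_A=k_A\text{ for all }A)\to1$, and*

$$\sup_{P\in\mathcal P_K,\ \|P\|_2\le K}\big|\hat Q(P)^{1/2}-Q(\Pi f-P)^{1/2}\big|=\tilde O_p(n^{-1/2}). \tag{S1}$$

## S.3 Proofs of Theorem 1, Proposition 2 and the lemmas

**Proof of Lemma S.1.** This is Bernstein's counting argument. Collect the noise variables of $X_A$ in $e\in\mathbb R^v$, and let $y=(x_A,u,e)\in\mathbb R^w$, where $w=2q+1+v$. The set

$$E=\{y:X_j(u,e)\le x_j\text{ for all }j\in A\}$$

is semialgebraic. Put $F=1_E\exp(-|e|^2/2)$. Let $\mathcal W_N$ be the span of all products of at most $N$ of the operators $y_i$ and $\partial/\partial y_i$.

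*Step 1: the space of distributions $\mathcal W_NF$ has dimension $O(N^w)$.* Up to a null set, $E$ is a finite disjoint union of sets $O=\{P_1>0,\dots,P_m>0\}$ with polynomial $P_i$. It suffices to treat one such set. Let $P=\prod_iP_i$ and $F_\lambda=1_OP^\lambda\exp(-|e|^2/2)$.

The polynomial $P$ vanishes on the boundary of $O$, so for $\lambda>1$ differentiation produces no boundary term. For a polynomial $H$, each of $1$, $y_i$ and $\partial/\partial y_i$ therefore sends $HF_\lambda$ to $H'F_{\lambda-1}$ with $\deg H'\le\deg H+\deg P+1$. For real $\lambda>N$ this gives

$$\dim\mathcal W_NF_\lambda\le t_N:=\binom{N(\deg P+1)+w}{w}.$$

Take $t_N+1$ operators $W_i\in\mathcal W_N$ and the same number of test functions $\psi_l$. The determinant of $(\langle W_iF_\lambda,\psi_l\rangle)_{i,l}$ is holomorphic on $\operatorname{Re}\lambda>0$ and vanishes for real $\lambda>N$. It thus vanishes identically, and also at $\lambda=0$ by dominated convergence. Hence $\dim\mathcal W_NF_0\le t_N$.

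*Step 2: elimination.* As a distribution in $(x_A,u)$, $\pi_A(x_A\mid u)$ is a constant multiple of $\Delta\int F\,de$, where $\Delta=\prod_{j\in A}\partial_j$. Suppose that no nonzero polynomial operator in $x_A$ annihilates it. Let $W_i$ run over the monomials $x_A^\beta\partial^\alpha$ with $\alpha,\beta\in\mathbb N^A$ and $|\alpha|+|\beta|\le N$. The distributions $W_i\pi_A$ are then linearly independent. Choose test functions $\psi_l(x_A,u)$ for which $(\langle W_i\pi_A,\psi_l\rangle)_{i,l}$ is invertible.

We claim that the distributions $\partial_e^\gamma W_i\Delta F$, $|\gamma|\le N$, are linearly independent. Suppose that $\sum_iH_i(\partial_e)W_i\Delta F=0$ for polynomials $H_i$. The functions

$$\tau_{il}(e)=\int F\,(W_i\Delta)^*\psi_l\,dx_A\,du$$

are integrable, and their Fourier transforms satisfy $\sum_iH_i(\mathrm it)\hat\tau_{il}(t)=0$ for every $l$. The matrix $(\hat\tau_{il}(t))$ is continuous in $t$ and invertible at $t=0$. So every $H_i(\mathrm it)$ vanishes near zero, and $H_i=0$.

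The claim gives at least $cN^{2(q+1)+v}=cN^{w+1}$ independent elements of $\mathcal W_{2N+q+1}F$, contradicting Step 1. Hence $L\pi_A=0$ for some $L\neq0$. Testing against a countable dense family of functions of $x_A$ gives the assertion for almost every $u$. ∎

**Proof of Lemma S.2.** We have $M\pi(x)=\mathbb E\{h(U)\pi_B(x_B\mid U)\}$, where

$$h(U)=M\pi_A(x_A\mid U)\prod_{l\notin A\cup B}\pi_l(x_l\mid U)$$

is bounded. If this entire function of $x_B$ vanishes on a cube, it vanishes everywhere. Then $\mathbb E\{h(U)\mid X_B\}=0$, so $h(U)=0$ by A2. The product is positive, which gives one implication. The converse is immediate. ∎

**Proof of Theorem 1.** Since $U$ has a density, Lemma S.1 gives $L\pi=0$. The coefficients of $L$ vanish simultaneously only on a null set. Hence $\det\Gamma_k\equiv0$ for large $k$, and $k=k_A$ is finite.

We have $k\ge2$ because $\pi>0$, and $a_k=\det\Gamma_{k-1}\not\equiv0$. The vector $a$ is a column of the adjugate of the singular matrix $\Gamma_k$, so

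$$\int_{[-1,1]^{A^c}}(L_A\pi)^2dx_{A^c}=a^\top\Gamma_ka=0 .$$

Lemma S.2 with $B=A^c$ gives $L_A\pi_A(x_A\mid U)=0$ almost surely for each $x_A$. By continuity this holds for all $x_A$ simultaneously. Integration by parts gives the conditional mean. Multiplying by $g(U)\pi_{A^c}(x_{A^c}\mid U)$ and taking expectations gives $L_A(b\pi)=0$, which is (4). ∎

**Proof of Lemma S.3.** Let $k=k_A$ and $C=A\setminus\{j\}$.

*The order is positive.* If $d=0$, then Theorem 1 and $\pi_j>0$ give $M_0\pi_C(x_C\mid U)=0$. Fix $x_j$ with $a_k(x_j,\cdot)\not\equiv0$. The derivatives of $\pi_C(x_C\mid U)$ of order at most $|\alpha_k|$ are then linearly dependent for a dense set of $x_C$. Their Gram determinant in $L^2(\mathbb P)$ is continuous in $x_C$, so they are dependent everywhere. This contradicts A1.

*The case $B\subset A^c$.* Fix $x_{B^c}$ such that $a_k(x_A)\ne0$ and the coefficients of $M_d$ do not all vanish at $x_A$. This is possible by analyticity. Suppose that $\sum_{i=1}^d\gamma_iL^{(i)}\pi=0$ for all $x_B$ in the cube. Let $M$ be the operator $\sum_i\gamma_iL^{(i)}$ with its coefficients frozen at $x_A$.

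By Lemma S.2, $M\pi_A(x_A\mid U)=0$, so $M\pi=0$ for all $x_{A^c}$. The order of $M$ is less than $|\alpha_k|$, so $M$ is a combination of $\partial^{\alpha_1},\dots,\partial^{\alpha_{k-1}}$. Since $\Gamma_{k-1}(x_A)$ is nonsingular, $M=0$.

If $i$ were the least index with $\gamma_i\ne0$, the coefficient of $\partial_j^{d-i}$ in $M$ would be $\gamma_i\binom diM_d\ne0$. Hence $\gamma=0$.

*The case of additive Gaussian errors.* The operators $Z_l=\sigma_l^2\partial_l+x_l$, $l\in A$, commute and satisfy

$$Z^\alpha\pi_A(x_A\mid U)=m_A(U)^\alpha\,\pi_A(x_A\mid U).$$

Each $Z^\alpha$ is a nonzero constant multiple of $\partial^\alpha$ plus terms of lower order. By Lemma S.2, $\Gamma_t(x_A)$ is therefore singular exactly when $m_A(U)^{\alpha_1},\dots,m_A(U)^{\alpha_t}$ are linearly dependent, whatever $x_A$ is. Thus $L_A=\chi(x_A)P_0(Z)$, where $\chi$ is nowhere zero and $P_0$ is a nonzero polynomial of least degree with $P_0(m_A(U))=0$ almost surely.

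The operator $i!\,L^{(i)}$ is the $i$-fold commutator of $L_A$ with $x_j$, so it equals $\chi\,\sigma_j^{2i}(\partial_j^iP_0)(Z)$. In particular, $d$ is the degree of $P_0$ in its $j$th variable. A nontrivial combination of $L^{(1)}\pi,\dots,L^{(d)}\pi$ thus has the form $\chi P_1(Z)\pi$ with $P_1\ne0$ and $\deg P_1<\deg P_0$. Up to a factor that is nowhere zero, this equals

$$\mathbb E\Big[h(U)\exp\Big\{\sum_{l\in B}x_lm_l(U)/\sigma_l^2\Big\}\Big],\qquad h(U)=P_1(m_A(U))\,\pi_{B^c}(x_{B^c}\mid U)\,\pi_B(0\mid U).$$

The Gaussian factors make $h$ bounded. If the expectation vanished on the cube, uniqueness of the Laplace transform would give $\mathbb E\{h(U)\mid m_B(U)\}=0$, and hence $\mathbb E\{h(U)\mid X_B\}=0$. By A2, $P_1(m_A(U))=0$ almost surely. This contradicts the minimality of $P_0$. ∎

**Proof of Proposition 2.** Let $j\in A\cap S$. The map $\beta\mapsto L_A\{(f_0+x_S^\top\beta)\pi\}$ is affine. Its slope in $\beta_j$ is $L_A(x_j\pi)=L^{(1)}\pi$. This is a nonzero analytic function, by Lemma S.3 with $B=A^c$. The zeros of the map therefore lie in a hyperplane, and there are finitely many sets $A$. ∎

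**Proof of Lemma S.4.** Choose $C\subset T^c$ with $|C|=q$, and let $A=C\cup\{j\}$. Since $\delta$ does not depend on $x_C$ and $L_A\pi=0$, Leibniz's rule gives

$$L_A(\delta\pi)=\sum_{i=1}^d(\partial_j^i\delta)\,L^{(i)}\pi. \tag{S2}$$

Take $B=T^c\setminus C$ in case (a), $B=A^c$ in case (b), and $B=T^c$ in case (c). In each case $|B|\ge r$, Lemma S.3 applies, and $\partial_j^i\delta$ does not depend on $x_B$ for $i\ge1$.

Let $H(x_{B^c})$ be the Gram matrix of the functions $L^{(i)}\pi$ over $[-1,1]^B$. It is analytic, and $\det H\not\equiv0$. Multiplying (S2) by $L^{(l)}\pi$ and integrating over $x_B$ gives

$$H\,(\partial_j^i\delta)_{i\le d}=\Big(\int_{[-1,1]^B} L_A(\delta\pi)\,L^{(l)}\pi\,dx_B\Big)_{l\le d}.$$

Multiply by the adjugate of $H$, which is bounded on $\mathcal X$, and take the first coordinate. The Cauchy–Schwarz inequality gives $\|(\det H)\,\partial_j\delta\|_2\le c\|L_A(\delta\pi)\|_2$. Take $D=(\det H)/c$. ∎

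**Proof of Lemma S.5.** By Lemma S.4, it suffices to show that $\|DP\|_2\ge K^{-c}\|P\|_\infty$ for $P\in\mathcal P_K$, and to apply this to each partial derivative.

Markov's polynomial inequality states that $\|\partial_lP\|_\infty\le K^2\|P\|_\infty$. Hence $|P|\ge\|P\|_\infty/2$ on some cube $J=x_0+\ell[0,1]^p\subset\mathcal X$, where $\ell=1/(2pK^2)$.

The function $D$ is analytic and nonzero. By compactness there is an $N$ such that $\max_{|\alpha|\le N}|\partial^\alpha D|$ is bounded away from zero on $\mathcal X$. The degree-$N$ Taylor polynomial of $y\mapsto D(x_0+\ell y)$ then has $L^2([0,1]^p)$ norm at least $c\ell^N$, by equivalence of norms in finite dimension. The remainder is $O(\ell^{N+1})$, uniformly in $x_0$. So $\int_JD^2\ge c\ell^{2N+p}$ for large $K$, which proves the bound. ∎

**Proof of Lemma S.6.** We use two standard facts about Legendre expansions. First, $\|P\|_{C^N}\le K^c\|P\|_2$ for $P\in\mathcal P_K$. Second, the coefficients of a function $h$ that is analytic near $\mathcal X$ decay geometrically, so that $\|h-\Pi h\|_{C^N}=O(e^{-cK})=o(n^{-1})$.

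The $(K+1)^p$ coefficients of $\hat\pi$ are unbiased for those of $\Pi\pi$, and each has variance at most $K^c/n$. The same holds for $\hat V$ and $\Pi(R\pi)$. This gives the bounds for $\hat\pi$ and $\hat V$.

The density $\pi$ is bounded below on $\mathcal X$. Replacing $\hat\pi$ by $\pi$ in $\hat R$ therefore changes each coefficient by at most

$$K^c\,\|1/\hat\pi-1/\pi\|_\infty\,n^{-1}\sum_i|Y^{(i)}|=\tilde O_p(n^{-1/2}).$$

After this replacement, the coefficients are unbiased for those of $\Pi R=\Pi f+\Pi b$ and have variance at most $K^c/n$. Since $b$ is analytic, the bound for $\hat R$ follows.

For $k\le k_A$, we now have $\|\hat\Gamma_k-\Gamma_k\|_\infty=\tilde O_p(n^{-1/2})$. By analyticity, $\|\det\Gamma_k\|_\infty>0$ for $k<k_A$, whereas $\det\Gamma_{k_A}=0$. Hence $\hat k_A=k_A$ with probability tending to one. On that event, the coefficients of $\hat L_A$ have uniform error $\tilde O_p(n^{-1/2})$.

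Finally, $\Pi f$ and every admissible $P$ have $C^N$ norm $O(K^c)$. Uniformly in $P$ and on $\mathcal X$,

$$\hat L_A\{(\hat R-P)\hat\pi\}=L_A\{(\Pi f+b-P)\pi\}+\tilde O_p(n^{-1/2}).$$

Since $L_A(b\pi)=0$, this proves (S1). ∎

## S.4 Proofs of the remaining theorems

**Proof of Theorem 2.** Mark the second model by primes. The two models share $\pi$, $R$ and the operators $L_A$. Hence $f-f'$ agrees almost everywhere with the analytic function $\delta=b'-b$, and $Q(\delta)=0$ by Theorem 1. Also $\delta\in\mathcal F_T$ for $T=S\cup S'$.

If both models satisfy the majority rule, then $|T|\le\bar s$. Otherwise one of them, say the first, satisfies the plurality rule. Since $|S'|\le p-q-1$, each $j\notin S'$ lies in a set $A$ disjoint from $S'$. For this set,

$$L_A(f\pi)=L_A(f'\pi)=f'L_A\pi=0,$$

so $j\notin S$. Thus $T=S'$, and again $|T|\le\bar s$.

Lemma S.4 now gives $D\,\partial_j\delta=0$ for each $j\in T$. The zero set of $D$ is null, so $\delta$ is constant. ∎

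**Proof of Theorem 3.** For large $n$, the pair $(S,\Pi f)$ is admissible in Step 3. By (S1), $\hat Q(\Pi f)=\tilde O_p(n^{-1})$. Optimality gives

$$\hat Q(\hat P)+n^{-1/2}|\hat S|\le\tilde O_p(n^{-1})+n^{-1/2}s. \tag{S3}$$

Hence $|\hat S|\le s$ with probability tending to one, and $Q(\Pi f-\hat P)=O_p(n^{-1/2})$.

Suppose that $|\hat S|\le s$ and that some $j\in S$ is missing from $\hat S$. We show that $Q(\Pi f-\hat P)\ge K^{-c}$ for large $n$. Both cases below use the convergence $\Pi f\to f$ in $L^2(\mathcal X)$.

- Under the plurality rule, choose $A\ni j$ disjoint from $\hat S$. Then $L_A(\hat P\pi)=0$, while $L_A(\pi\,\Pi f)$ converges as a distribution to $L_A(f\pi)\ne0$. So $\|L_A(\pi\,\Pi f)\|_2$ is bounded away from zero.
- Under the majority rule, $|S\cup\hat S|\le\bar s$, so Lemma S.5 applies to $\Pi f-\hat P$. Its $j$th partial derivative is $\partial_j\Pi f$, which converges as a distribution to $\partial_jf\ne0$. So $\|\partial_j\Pi f\|_\infty$ is bounded away from zero.

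There are finitely many choices of $j$, $A$ and $\hat S$, so the constants do not depend on the data. Since $K^{-c}$ is of larger order than $n^{-1/2}$, we conclude that $\mathbb P(\hat S=S)\to1$.

On the event $\hat S=S$, (S3) and (S1) give $Q(\Pi f-\hat P)=\tilde O_p(n^{-1})$. By Lemma S.5, $\Pi f-\hat P$ is uniformly within $\tilde O_p(n^{-1/2})$ of a constant. The second assertion follows from Lemma S.6 and the identity

$$\hat b-b=(\hat R-\Pi f-b)+(\Pi f-\hat P).$$

The powers of $K$ in this bound depend only on $p$, the orders of the $L_A$, and the functions $D$. All of these are determined by the exposure model. ∎

**Proof of Corollary 1.** Work on the event $\hat S=S$. The design density is bounded above and below on $\mathcal X$. The local polynomial contrast is therefore a weighted sum of the responses with $\sum_iw_i=0$ and $\sum_i|w_i|=O_p(1)$. By Theorem 3, replacing $\hat b$ by $b$ changes it by $\tilde O_p(n^{-1/2})$, which is negligible.

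The response $Y-b(X)$ has conditional mean $f(X)$ and bounded conditional variance. At bandwidth $\eta$, the resulting estimator has the usual bias $O_p(\eta^\kappa)$ and variance $O_p\{(n\eta^s)^{-1}\}$. The stated bandwidth gives the result. ∎

**Proof of Theorem 4.** We linearize the plug-in estimator, as in Newey (1994). Work on the event that $\hat S=S$ and $\hat k_A=k_A$ for all $A$. Let $N$ be the largest order of the $L_A$, and let $V=R\pi$, which is now analytic.

The normal equations for (5) give $\hat\beta_S=\Theta(\hat\pi,\hat V)$, where $\Theta=J^{-1}z$. The entries of the matrix $J$ and the vector $z$ are continuous polynomial forms on $C^N(\mathcal X)^2$.

The weighted and unweighted population Gram matrices have the same null spaces. So the population version of $\tilde L_A$ equals $L_A$ times a function that is nonzero almost everywhere. By Lemma S.4 applied to linear functions, $J$ is positive definite at $(\pi,V)$. By (4), $\Theta(\pi,V)=\beta_S$. Hence $\Theta$ is smooth near $(\pi,V)$, and Lemma S.6 gives

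$$\hat\beta_S-\beta_S=\Theta'(\hat\pi-\pi,\hat V-V)+\tilde O_p(n^{-1}),$$

where $\Theta'$ is the derivative at $(\pi,V)$.

The linear map $\Theta'(\dot\pi,\dot V)$ is a finite sum of terms $\int\omega h\,\partial^\alpha\dot\pi$ and $\int\omega h\,\partial^\alpha\dot V$ with $h$ smooth. For a perturbation inside a Gram matrix, this follows from Fubini's theorem: the inner integral supplies the factors of $\omega$ indexed by $A^c$, and the outer integral supplies those indexed by $A$. Since $\omega$ vanishes to infinite order on the boundary, integration by parts gives

$$\Theta'(\dot\pi,\dot V)=\int(\rho_1\dot\pi+\rho_2\dot V)\,dx,$$

where $\rho_1$ and $\rho_2$ are smooth vector-valued functions supported in $\mathcal X$.

By the definitions of $\hat\pi$ and $\hat V$, the quantity $\int(\rho_1\hat\pi+\rho_2\hat V)$ is the sample mean of $(\Pi\rho_1)(X)+(\Pi\rho_2)(X)Y$. Its expectation is $\int(\rho_1\Pi\pi+\rho_2\Pi V)$, which differs from $\int(\rho_1\pi+\rho_2V)$ by $o(n^{-1})$. Also, $\Pi\rho_1\to\rho_1$ and $\Pi\rho_2\to\rho_2$ uniformly. With $\zeta=\rho_1(X)+\rho_2(X)Y$, we obtain

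$$\sqrt n(\hat\beta_S-\beta_S)=\frac1{\sqrt n}\sum_i\big(\zeta^{(i)}-\mathbb E\zeta\big)+o_p(1).$$

The central limit theorem gives a normal limit with covariance $\operatorname{Cov}(\zeta)$, and the coordinates outside $S$ are zero. In the uniform norm, $\rho_1$ and $\rho_2$ depend continuously on $(\pi,V)\in C^{2N}(\mathcal X)^2$. Evaluating them at $(\hat\pi,\hat V)$ and taking a sample covariance therefore estimates $\operatorname{Cov}(\zeta)$ consistently. ∎
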